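\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\vev}{\langle\phi\rangle}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Sharp bounds on Higgs interpretations\\[4pt] of diboson signals}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\vskip 1.5cm
\end{center}

\begin{abstract}
We determine the range of the resonant diboson cross section that an extended Higgs sector can produce through light-quark annihilation. The known correlation between this signal and the couplings of the 125 GeV Higgs boson $h$ assumes a single heavy partner. We allow any number of scalars in any electroweak representations, with CP violation, exotic decays and full interference. In the narrow-width limit we derive a lower and an upper bound on the signal, and show that the unitarity sum rules admit every value between them. At a given mass, the lower bound depends only on the couplings of $h$ and on the sum of the heavy widths. An enhanced light-quark Yukawa coupling therefore guarantees a minimum rate in each of the $WW$, $ZZ$, $Zh$ and $Wh$ channels, which no cancellation can reduce. We extend this bound to finite widths and arbitrary heavy spectra. The converse, that a diboson signal requires an enhanced Yukawa coupling, fails as soon as two heavy states contribute. We give a weakly coupled renormalizable model with a 10 fb signal at 2 TeV in 8 TeV collisions, in which the anomalous Yukawa coupling and the $Vh$ resonances both vanish at tree level.
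\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

More than a decade after the discovery of the 125 GeV Higgs boson $h$ \cite{discovery}, its couplings to the weak bosons and to the third generation agree with the Standard Model (SM). Its couplings to the first generation are almost untested. The up-quark Yukawa coupling in SM units is limited only to $|\kappa_u|<2.4\times10^3$, and the projection for the HL-LHC is $|\kappa_u|<260$ \cite{Renner}. Extra Higgs bosons are a simple source of such a large deviation. They would be produced in $u\bar u$ annihilation and could appear as diboson resonances.

Omura, Tobe and Tsumura \cite{OTT} studied this connection in response to the 2 TeV excess seen by ATLAS \cite{ATLAS8}. They solved the unitarity sum rules for one heavy partner of $h$. A branching ratio of 10--25\% for $h\to u\bar u$ was found to allow a $WW+ZZ$ signal of at most 10--20 fb at 8 TeV, so that a diboson signal would predict anomalous properties of $h$. In their two-Higgs-doublet model (2HDM), the $Vh$ search ($V=W,Z$) lowered the allowed signal to about 5 fb, unless new light particles were added. Related models were proposed in Refs.~\cite{ChenNomura,Chao}, and bounds for a generic single resonance were given in Ref.~\cite{LesHouches}.

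The excess was not confirmed \cite{ATLAS13}, but the connection is now used in the opposite direction. Searches for the second doublet set strong limits on the light-quark couplings of $h$ within the 2HDM \cite{EHM1,EHM2,GMV}. Models with vector-like quarks are surveyed in Ref.~\cite{EGS}. The 2HDM limits are model dependent. In a larger Higgs sector the sum rules fix only a sum of terms with arbitrary signs, and nearby resonances can interfere strongly \cite{Pilaftsis,CDD,FTW,Robens}. To our knowledge, it has not been determined how much of the correlation survives in general.

In this paper we answer this question. For narrow scalars near a common mass $M$, the cross section into a diboson channel $f$ obeys
\beq
\sigma_0\,\frac{c_fM^3}{32\pi v^2}\,\frac{|S_f|^2}{\Gamma_\Sigma}
\;\le\;\sigma_f\;\le\;
\sigma_0\,\frac{8\pi}{3M}\,\frac{\Gamma_u\Gamma_f}{\Gamma_u+\Gamma_f}.
\label{eq:intro}
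\eeq
Here $\sigma_0$ is the production cross section of one scalar with unit Yukawa coupling, and $c_f=1$ or $2$. The quantities $\Gamma_u$, $\Gamma_f$ and $\Gamma_\Sigma$ are the $u\bar u$, diboson and total widths, each summed over the heavy states. The constant $|S_f|$ is the $hu\bar u$ coupling for $f=Vh$, and that coupling times the normalized $hVV$ coupling for $f=VV$. Neither bound depends on the number of states or on their mixing, and neither can be improved in terms of these quantities. For the single resonance of Ref.~\cite{OTT}, the lower bound is an equality.

The sum rules that we use are of a known type \cite{GHW,Bento}, and the matrix propagator is standard \cite{Pilaftsis,CDD}. Our mathematical tools, the Lyapunov equation and pointwise estimates for rational functions with given poles, come from linear systems theory and function theory \cite{ZDG,GMR}. Estimates of a similar kind have long been applied to form factors \cite{Okubo}. What is new is their combination with the Higgs sum rules, and the resulting range of signals.

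In Sec.~\ref{sec:general}, we derive Eq.~\eqref{eq:intro}, prove that it is optimal, and discuss its meaning for $h$. In Sec.~\ref{sec:broad}, we extend the lower bound to finite widths and arbitrary spectra. Sec.~\ref{sec:model} presents a renormalizable model with a diboson signal but no $Vh$ resonance. Sec.~\ref{sec:summary} is a summary.

\section{Higgs Interpretations with Any Number of Scalars}
\label{sec:general}

We consider the SM with finitely many additional color-singlet scalars and renormalizable interactions. We assume that the vacuum preserves electric charge and that $\rho=1$, with $v\simeq246$ GeV. Further particles may appear as decay products, provided that they do not mix with the light quarks or the weak bosons. We work at leading order and neglect the light-quark masses, since $m_u/v\sim10^{-5}$ is far below the couplings of interest.

We collect all scalars in a real vector $\phi$, on which weak isospin acts by imaginary antisymmetric matrices $t_a$. The interaction responsible for production is
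\beq
{\cal L}=-\bar u_R\left[D^0(\phi)\,u_L-D^+(\phi)\,d'_L\right]+{\rm h.c.},
\eeq
where $d'_L$ is the isospin partner of $u_L$, and $D=(D^+,D^0)^T$ is a linear combination of the doublets. We extend $D$ linearly to complex vectors. Gauge invariance then reads
\beq
D(t_a\phi)=\tfrac12\sigma_a D(\phi).
\label{eq:cov}
\eeq
For $m_u=0$ we have $D(\vev)=0$. Hence $D$ also vanishes on the Goldstone directions $t_a\vev$.

Let $e_h,e_1,\dots,e_N$ be the real unit vectors of the physical neutral mass eigenstates $h,\phi_1,\dots,\phi_N$. Let $f_k$ be the complex unit vectors of the physical states of charge $+1$. Their Yukawa couplings are $y_n=D^0(e_n)$ and $y_k^+=D^+(f_k)/\sqrt2$, which may be complex. The kinetic term gives the gauge couplings
\begin{align}
\kappa^{WW}_n&=\frac2v\,e_n^T(t_1^2+t_2^2)\vev, &
\kappa^{ZZ}_n&=\frac4v\,e_n^Tt_3^2\vev,\nonumber\\
\kappa^{Zh}_n&=2i\,e_n^Tt_3\,e_h, &
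\kappa^{Wh}_k&=\sqrt2\,f_k^\dagger(t_1+it_2)\,e_h .
\label{eq:kappa}
\end{align}
The first two equal one for the SM Higgs boson. The last two have modulus $|\cos(\beta-\alpha)|$ for $A$ and $H^\pm$ in the 2HDM.

We multiply Eq.~\eqref{eq:kappa} by the Yukawa couplings and sum over all physical states, including $h$. The Goldstone bosons can be added to the sums because $D$ vanishes on them. By completeness, the four sums are
\beq
\frac2vD^0\big((t_1^2+t_2^2)\vev\big),\quad
\frac4vD^0\big(t_3^2\vev\big),\quad
2iD^0(t_3e_h),\quad
D^+\big((t_1+it_2)e_h\big).
\eeq
By Eq.~\eqref{eq:cov} they equal $0$, $0$, $-iy_h$ and $y_h$. We define $S_f=\sum_ny_n\kappa^f_n$, where the sum excludes $h$, and where $y^+$ is used for $f=Wh$. Since $\kappa_h^{Zh}=0$, we obtain
\beq
S_{WW}=-\kappa_h^{WW}y_h,\quad
S_{ZZ}=-\kappa_h^{ZZ}y_h,\quad
S_{Zh}=-iy_h,\quad
S_{Wh}=y_h .
\label{eq:sumrules}
\eeq
These sum rules hold for all representations. If there are only doublets and singlets, then $\kappa_n^{WW}=\kappa_n^{ZZ}\equiv\kappa_n$ is the component along $e_n$ of the doublet part of $\vev/v$. In that case we also have
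\beq
\sum_{n=1}^N\kappa_n^2=1-\kappa_h^2 .
\label{eq:gaugesum}
\eeq

\medskip
We now turn to the signal. In this section, the states contributing to $S_f$ lie near a mass $M\gg m_h$, with splittings and widths small compared with $M$. The ratios of splittings to widths are arbitrary. Kinematic factors and parton luminosities are evaluated at $M$, and the full propagator matrix is kept \cite{Pilaftsis,CDD}. As a function of $x=\sqrt{s}-M$, where $s$ is the partonic invariant mass squared, this matrix is proportional to
\beq
G(x)=(K-x)^{-1},\qquad K=H-\frac i2\hG,\qquad \hG=\sum_a\hG_a .
\eeq
Here $H={\rm diag}(M_n-M)$. The width matrix $\hG_a$ of the channel $a$ is a Gram matrix of decay amplitudes, so it is positive semidefinite. Its diagonal entries are the ordinary partial widths. In particular,
\beq
\hG_u=\gamma_u\,{\rm Re}(yy^\dagger),\qquad
\hG_f=c_f\gamma_V\,\kappa^f\kappa^{f\dagger},\qquad
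\gamma_u=\frac{3M}{8\pi},\qquad
\gamma_V=\frac{M^3}{32\pi v^2},
\eeq
with $c_{ZZ}=1$ and $c_{WW}=c_{Zh}=c_{Wh}=2$. In the charged sector, $\hG_u=\gamma_u\,y^{+*}y^{+T}$. All remaining channels are unrestricted, and include $hh$, multi-body, cascade and invisible decays. We write $\Gamma_a=\Tr\hG_a$ and $\Gamma_\Sigma=\Tr\hG$. The sum rules fix the overlap of the production and decay matrices,
\beq
R_f^2\equiv\Tr(\hG_u\hG_f)=c_f\gamma_u\gamma_V|S_f|^2 .
\label{eq:R}
\eeq

An eigenvector of $K$ with a real eigenvalue is annihilated by every $\hG_a$. It decouples and can be dropped, so we take all eigenvalues of $K$ to lie in the lower half plane. The quark-initiated cross section, integrated over the resonance region, is
\beq
\sigma_f=\frac{\sigma_0}{\gamma_u}J_{fu},\qquad
J_{ab}=\int\frac{dx}{2\pi}\,\Tr\big(\hG_aG\,\hG_bG^\dagger\big).
\label{eq:J}
\eeq
For one resonance, $J_{fu}=\Gamma_u\Gamma_f/\Gamma_\Sigma$, and this is the usual $\sigma_0|y|^2\,{\cal B}(f)$. For $Wh$, $\sigma_0$ refers to the charged initial states.

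To bound $J_{fu}$, we define for any Hermitian matrix $B$
\beq
P[B]=\int\frac{dx}{2\pi}\,G\,B\,G^\dagger,\qquad\text{so that}\qquad
J_{ab}=\Tr\big(\hG_aP[\hG_b]\big).
\eeq
We have $K\,GBG^\dagger-GBG^\dagger K^\dagger=BG^\dagger-GB$. Also $\int G\,dx=i\pi$, with a symmetric cutoff at infinity. Therefore $P=P[B]$ satisfies the Lyapunov equation
\beq
i(KP-PK^\dagger)=i[H,P]+\tfrac12\{\hG,P\}=B .
\label{eq:lyap}
\eeq
The unknown mass matrix $H$ drops out when we multiply by a power of $P$ and take the trace. The powers $0$, $1$ and $-1$ give
\beq
\Tr(\hG P)=\Tr B,\qquad
\Tr(BP)=\Tr(\hG P^2)\ge0,\qquad
\Tr(P^{-1}B)=\Gamma_\Sigma .
\label{eq:traces}
\eeq
In the last identity we take $B>0$, which implies $P>0$. The first identity is a form of the integral sum rule known for overlapping nuclear resonances \cite{Sokolov}.

The lower bound follows from the last identity. The positive matrix $P^{-1/2}BP^{-1/2}$ has trace $\Gamma_\Sigma$, so none of its eigenvalues exceeds $\Gamma_\Sigma$. Thus
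\beq
P[B]\ge B/\Gamma_\Sigma .
\eeq
Since $P[B]$ is linear in $B$, this extends by continuity to all $B\ge0$. Taking $B=\hG_u$ and tracing with $\hG_f$ gives $J_{fu}\ge R_f^2/\Gamma_\Sigma$.

The upper bound follows from the other two identities. We set $P=P[\hG_u]$, $p=J_{uu}/\Gamma_u$ and $q=J_{fu}/\Gamma_f$. The Cauchy--Schwarz inequality gives $\Tr(\hG_aP^2)\ge[\Tr(\hG_aP)]^2/\Gamma_a$. Dropping the non-negative contributions of the other channels, we find
\beq
\Gamma_u\,p+\Gamma_f\,q\le\Gamma_u,\qquad
\Gamma_f\,q^2\le\Gamma_u\,p(1-p).
\label{eq:pq}
\eeq
We may assume $\Gamma_u\le\Gamma_f$. Indeed, the replacement $(H,x)\to(-H,-x)$ sends $G$ to $-G^\dagger$ and exchanges $J_{fu}$ with $J_{uf}$. Then $q_*=\Gamma_u/(\Gamma_u+\Gamma_f)\le1/2$. Suppose that $q>q_*$. The first inequality gives $p<q_*$, and the second gives $\Gamma_fq^2<\Gamma_uq_*(1-q_*)=\Gamma_fq_*^2$, a contradiction. Hence $q\le q_*$, and we have proved
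\beq
\boxed{\ \frac{R_f^2}{\Gamma_\Sigma}\;\le\;J_{fu}\;\le\;\frac{\Gamma_u\Gamma_f}{\Gamma_u+\Gamma_f}\ }
\label{eq:main}
\eeq
which is Eq.~\eqref{eq:intro}. The proof also applies to a sum of channels, such as $VV\equiv WW+ZZ$, for which $\Gamma_f$ and $R_f^2$ add. If CP is conserved, all matrices are block diagonal. Only the CP-even states then need to be counted for $VV$, and only the CP-odd states for $Zh$.

\medskip
Next we show that Eq.~\eqref{eq:main} gives the whole range. The four quantities that appear in it necessarily satisfy
\beq
0\le R_f\le\sqrt{\Gamma_u\Gamma_f},\qquad \Gamma_u+\Gamma_f\le\Gamma_\Sigma .
\eeq
Given any such numbers, we take three states with $\hG_u=aa^T$ and $\hG_f=bb^T$, where
\beq
a=\sqrt{\Gamma_u}\,\big(\cos\alpha,\ \sin\alpha,\ 0\big)^T,\qquad
b=\sqrt{\Gamma_f}\,\big(\cos(\alpha-\omega),\ \sin(\alpha-\omega),\ 0\big)^T,
\eeq
and $\cos\omega=R_f/\sqrt{\Gamma_u\Gamma_f}$. The sum rule \eqref{eq:R} holds for every $\alpha$. We distribute the remaining width as $z_n\ge0$, with $\sum_nz_n=\Gamma_\Sigma-\Gamma_u-\Gamma_f$. In the limit of non-overlapping resonances,
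\beq
J_{fu}=\sum_n\frac{a_n^2b_n^2}{a_n^2+b_n^2+z_n},
\label{eq:sep}
\eeq
where a term with vanishing denominator is zero.

For $\alpha=\omega/2$ and $z_1=z_2=0$, we have $a_n^2/\Gamma_u=b_n^2/\Gamma_f$, and Eq.~\eqref{eq:sep} equals the upper bound. To reach the lower bound, consider
\beq
d_n(\alpha)=a_nb_n-R_f\,\frac{a_n^2+b_n^2}{\Gamma_u+\Gamma_f}.
\eeq
We have $d_1+d_2=0$ and $d_1(\alpha+\pi/2)=d_2(\alpha)$. Hence $d_1$ changes sign, and $d_1=d_2=0$ at some $\alpha$. There we choose $z_n\propto a_n^2+b_n^2$. The total width $\Gamma_n$ of each state then obeys $a_nb_n=R_f\Gamma_n/\Gamma_\Sigma$, and Eq.~\eqref{eq:sep} equals $R_f^2/\Gamma_\Sigma$. Finally, Eq.~\eqref{eq:sep} is continuous on the connected set of parameters $(\alpha,z_n)$, so it takes every intermediate value.

As in the generic analysis of Ref.~\cite{OTT}, the couplings here are restricted only by the sum rules. A particular potential may cover only part of the interval. The lower end is attained in the CP-conserving 2HDM, where each channel has a single pole. Thus, at fixed couplings of $h$ and fixed summed width, no Higgs sector gives a smaller signal than the 2HDM. The summed width cannot be replaced by the largest individual width: $N$ separated states of width $\Gamma$ that share $S_f$ equally give $J_{fu}=R_f^2/(N\Gamma)$.

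The result extends to several well-separated groups of narrow resonances at masses $M_c$. We choose a reference mass $M$, multiply the widths and $J_{fu}$ of each group by $w_c=M^2/M_c^2$, and sum over groups. Because $\gamma_u\gamma_V\propto M^4$,
\beq
\sum_cw_cJ^{(c)}_{fu}\ \ge\ c_f\gamma_u\gamma_V\sum_c\frac{|S_f^{(c)}|^2}{w_c\Gamma^{(c)}_\Sigma}
\ \ge\ \frac{c_f\gamma_u\gamma_V|S_f|^2}{\sum_cw_c\Gamma_\Sigma^{(c)}},
\eeq
by the Cauchy--Schwarz inequality and $\sum_cS_f^{(c)}=S_f$. The upper bound is concave and homogeneous of degree one in $(\Gamma_u,\Gamma_f)$, and hence superadditive. Both sides of Eq.~\eqref{eq:main} therefore hold for the weighted sums.

\medskip
Let us discuss the consequences for $h$. For $M=2$ TeV, $\gamma_u=239$ GeV and $\gamma_V=1315$ GeV. The leading-order calculation of Ref.~\cite{OTT} corresponds to $\sigma_0=1042$ fb at 8 TeV. For $\kappa_h^{WW}=\kappa_h^{ZZ}=\kappa_h$, the lower bounds read
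\begin{align}
\sigma_{VV}&\ge4.1~{\rm fb}\,\left|\frac{\kappa_hy_h}{0.01}\right|^2\frac{100~{\rm GeV}}{\Gamma_\Sigma}, &
\sigma_{Zh}&\ge2.7~{\rm fb}\,\left|\frac{y_h}{0.01}\right|^2\frac{100~{\rm GeV}}{\Gamma_\Sigma}.
\end{align}
Additional scalars and mixing cannot push either rate below these values. At fixed $y_h$ and $M$, the minimum can be lowered only by adding width, which is what the extra decay modes of Ref.~\cite{OTT} do.

We write $y_h=\kappa_um_u/v$ with a fixed reference mass $m_u=2.2$ MeV, and ignore running. An upper limit $\sigma_{VV}^{\rm lim}$ on the total signal near 2 TeV, at any collider energy, then implies
\beq
|\kappa_h\kappa_u|\ \lesssim\ 560\,
\left(\frac{\sigma_{VV}^{\rm lim}}{10^{-3}\sigma_0}\right)^{1/2}
\left(\frac{\Gamma_\Sigma}{100~{\rm GeV}}\right)^{1/2}.
\label{eq:limit}
\eeq
The $Zh$ channel works in the same way. For a group of states that the detector does not resolve, with $\Gamma_\Sigma\le100$ GeV, the 8 TeV limit of about 7 fb \cite{CMSVh} used in Ref.~\cite{OTT} gives $|\kappa_u|\lesssim1.8\times10^3$. This is already comparable to the present direct limit.\footnote{Eq.~\eqref{eq:main} also applies to $hh$, with $c_{hh}=1$ and $\kappa_n^{hh}=vg_n/M_n^2$ for a term $\frac12g_n\phi_nh^2$ in the potential. Then $|S_{hh}|/v$ is the induced $u\bar uhh$ contact coupling. If the dimension-six Yukawa operator dominates this coupling, $|S_{hh}|=3|y_h|$, and the minimum $hh$ rate is nine times that of $ZZ$. Unlike Eq.~\eqref{eq:sumrules}, this relation is not exact.}

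For a single heavy state, $R_{VV}^2=\Gamma_u\Gamma_{VV}$, and the upper bound is at most $R_{VV}/2$. This gives
\beq
\sigma_{VV}\le\frac{\sigma_0}{2}\sqrt{\frac{3\gamma_V}{\gamma_u}}\,|\kappa_hy_h|
\simeq2.1~{\rm pb}\times|\kappa_hy_h|\qquad(N=1).
\label{eq:single}
\eeq
With $\Gamma(h\to u\bar u)=3m_h|y_h|^2/8\pi$ and a SM width of 4.1 MeV, branching ratios of 10\% and 25\% give 12 fb and 20 fb. This agrees with the numerical result of Ref.~\cite{OTT}.

For $N\ge2$, however, the upper end of Eq.~\eqref{eq:main} is reached even at $R_f=0$. No bound of the form \eqref{eq:single} can then hold. What survives, in models of doublets and singlets, is a correlation with the gauge coupling of $h$. For real neutral fields the matrices $H$, $\hG$, $\hG_u$ and $\hG_f$ are real and symmetric, so $J_{fu}=J_{uf}$. The second identity in Eq.~\eqref{eq:traces}, applied to all real combinations of $\hG_u$ and $\hG_f$, gives $J_{fu}^2\le J_{uu}J_{ff}$. The first gives $J_{ff}\le\Gamma_f-J_{fu}$. Using Eq.~\eqref{eq:gaugesum}, we obtain for every $N$
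\beq
\sigma_{VV}\left(1+\frac{\sigma_{VV}}{\sigma_{u\bar u}}\right)
\le\frac{3\gamma_V\sigma_0}{\gamma_u}\,(1-\kappa_h^2)
\simeq17~{\rm pb}\times(1-\kappa_h^2).
\label{eq:gaugebound}
\eeq
Here $\sigma_{u\bar u}=\sigma_0J_{uu}/\gamma_u$ is the purely resonant dijet rate. A 10 fb signal with $\sigma_{u\bar u}\le100$ fb requires only $1-\kappa_h^2\gtrsim6\times10^{-4}$.

\section{Finite Widths and Arbitrary Spectra}
\label{sec:broad}

When resonances cancel strongly, one may worry that neglected terms become important, or that the remaining signal sits in distant tails. We therefore derive a version of the lower bound in a finite mass window. The masses $M_n>m_h$ are now arbitrary, and we keep the $h$ exchange, the weak boson masses and all polarizations.

For massless quarks, the SM diagrams for $u\bar u\to WW,ZZ$ require opposite helicities of $u$ and $\bar u$, while scalar exchange requires equal helicities. The two do not interfere. We include the heavy widths through the complex-mass prescription \cite{Denner}, and in this section we set
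\beq
K={\rm diag}(M_n^2)-i\Pi,\qquad G(s)=(K-s)^{-1},\qquad \Pi\ge0,\qquad \Pi_{nn}=M_n\Gamma_n .
\eeq
The off-diagonal entries of $\Pi$ are otherwise arbitrary, and $K$ is assumed to have no real eigenvalue. The width of $h$ is neglected.

In the unitary gauge, the amplitude for one of the two equal-helicity states is, up to a phase,
\beq
\sqrt s\;\frac{2m_V^2}{v}\,(\epsilon_1^*\cdot\epsilon_2^*)
\left[\frac{\kappa_h^fy_h}{m_h^2-s}+\kappa^{fT}G(s)\,y\right].
\eeq
By Eq.~\eqref{eq:sumrules}, the bracket equals $F(s)/(s-m_h^2)$, where
\beq
F(s)=\kappa^{fT}(K-m_h^2)\,G(s)\,y,\qquad F(m_h^2)=S_f .
\label{eq:F}
\eeq
The other helicity state gives a function $\tilde F$ with $y\to y^*$, so that $\tilde F(m_h^2)=S_f^*$. Summing over polarizations and averaging over spins and colors, we find that the excess over the SM cross section is
\begin{align}
\hat\sigma_f(s)&=\frac{c_f\,k_f(s)}{384\pi v^2}\left(|F|^2+|\tilde F|^2\right),
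\label{eq:sighat}\\
k_f(s)&=\sqrt{1-\frac{4m_V^2}{s}}\;\frac{s^2-4m_V^2s+12m_V^4}{(s-m_h^2)^2}.\nonumber
\end{align}

Eq.~\eqref{eq:lyap} holds with $\hG=2\Pi$, and is unchanged under $K\to K-s$ for real $s$. We multiply it by $G(s)$ on the left and $G^\dagger(s)$ on the right, which gives $GBG^\dagger=i(PG^\dagger-GP)$. For $B>0$ it follows that
\beq
\Tr\big(P^{-1}GBG^\dagger\big)=2\,{\rm Im}\Tr G(s).
\eeq
As before, this implies $GBG^\dagger\le2\,({\rm Im}\Tr G)\,P[B]$ for all $B\ge0$. We take $B=yy^\dagger$ and contract with the vector $\kappa^{fT}(K-m_h^2)$. The result is
\beq
|F(s)|^2\le\frac I\pi\,{\rm Im}\Tr G(s),\qquad
I=\int_{-\infty}^{\infty}|F(s')|^2ds' .
\label{eq:point}
\eeq
The integral $I$ is only an auxiliary norm of the rational function $F$. Its unphysical part is removed below.

If $s$ lies below or above all the $M_n^2$, then $K-s=\pm A-i\Pi$ with $A={\rm diag}|M_n^2-s|$. Setting $T=A^{-1/2}\Pi A^{-1/2}\ge0$, we have
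\beq
\frac{G-G^\dagger}{2i}=A^{-1/2}\,T(1+T^2)^{-1}A^{-1/2}\le A^{-1}\Pi A^{-1},
\eeq
and hence
\beq
{\rm Im}\Tr G(s)\le\sum_n\frac{M_n\Gamma_n}{(M_n^2-s)^2}.
\label{eq:delay}
\eeq
At $s=m_h^2$, Eqs.~\eqref{eq:F}, \eqref{eq:point} and \eqref{eq:delay} give
\beq
I\ge\frac{\pi|S_f|^2}{\tau},\qquad
\tau=\sum_n\frac{M_n\Gamma_n}{(M_n^2-m_h^2)^2}.
\eeq
Now let $(s_1,s_2)$ be any window above threshold that contains all the $M_n^2$. Integrating Eqs.~\eqref{eq:point} and \eqref{eq:delay} over the rest of the real line shows that at most a fraction
\beq
\varepsilon=\frac1\pi\sum_nM_n\Gamma_n\left(\frac1{M_n^2-s_1}+\frac1{s_2-M_n^2}\right)
\eeq
of $I$ lies outside the window. The same estimates hold for $\tilde F$. We conclude that
\beq
\boxed{\ \int_{s_1}^{s_2}ds\,\frac{\hat\sigma_f(s)}{k_f(s)}\ \ge\ (1-\varepsilon)\,\frac{c_f\,|S_f|^2}{192\,v^2\,\tau}\ }
\label{eq:window}
\eeq
Within the complex-mass prescription, no expansion in widths or mass ratios has been made. The hadronic cross section in the window is at least the right-hand side times the minimum of $k_f\,dL_{u\bar u}/ds$ over the window, where $dL_{u\bar u}/ds$ is the parton luminosity.

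For narrow states near $M$, $\tau\simeq\Gamma_\Sigma/M^3$, and we recover the lower bound of Sec.~\ref{sec:general}. As an example, take states close to 2 TeV with $\Gamma_\Sigma=100$ GeV and a window from 1.8 to 2.2 TeV. Then $\varepsilon\simeq0.16$, whatever the number of states and their interference.

The argument extends to $Zh$ and $Wh$ in the limit $m_V^2\ll s$, where the longitudinal weak boson is replaced by a Goldstone boson. Differentiating the invariance condition of the potential twice shows that the coupling of $\phi_n$ to $h$ and a Goldstone boson is $\kappa_n^{Vh}(M_n^2-m_h^2)/v$, up to a common phase. The Goldstone bosons do not couple to massless quarks, so only heavy scalar exchange remains. With complex masses the amplitude again has the form \eqref{eq:F}. Eq.~\eqref{eq:window} then holds with $k_f=1-m_h^2/s$.

\section{A Renormalizable Model}
\label{sec:model}

We now show that a large diboson signal with $y_h=0$ occurs in a weakly coupled theory. We take two doublets and a real singlet $S$,
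\beq
\Phi_1=\begin{pmatrix}G^+\\ (v+\varphi_1+iG^0)/\sqrt2\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}H^+\\ (\varphi_2+iA)/\sqrt2\end{pmatrix}.
\eeq
The doublet $\Phi_1$ has the SM Yukawa couplings. The doublet $\Phi_2$ couples only to the up quark, through $D=\sqrt2\,y\,\Phi_2$ with real $y$, which is the flavor assumption of Ref.~\cite{OTT}. This field content is known as a way to enhance $y_h$ \cite{EGS}. Here we use it to separate production from decay.

We define the gauge invariants
\beq
X=\frac1v\Big(\Phi_1^\dagger\Phi_1-\frac{v^2}2\Big)=\varphi_1+\cdots,\qquad
Y=\frac1v\big(\Phi_1^\dagger\Phi_2+\Phi_2^\dagger\Phi_1\big)=\varphi_2+\cdots,
\eeq
where the dots stand for quadratic terms. The potential is
\begin{align}
V={}&\frac{m_h^2}2\,(c_\theta X-s_\theta S)^2+\frac{M^2}2\,(s_\theta X+c_\theta S+\eta Y)^2\nonumber\\
&+M^2(1-\eta^2)\,\Phi_2^\dagger\Phi_2+\lambda_SS^4+\lambda_2(\Phi_2^\dagger\Phi_2)^2,
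\label{eq:V}
\end{align}
with $s_\theta=\sin\theta$, $c_\theta=\cos\theta$, $0<\eta<1$ and small $\lambda_S,\lambda_2>0$. It is a quartic polynomial, and every term is non-negative. It vanishes only for $\Phi_2=0$, $S=0$ and $\Phi_1^\dagger\Phi_1=v^2/2$. The electroweak vacuum is therefore the global minimum.

In terms of $h=c_\theta\varphi_1-s_\theta S$ and $\chi=s_\theta\varphi_1+c_\theta S$, the quadratic part is
\beq
\frac{m_h^2}2h^2+\frac{M^2}2\left(\chi^2+\varphi_2^2+2\eta\,\chi\varphi_2\right)
+M^2(1-\eta^2)\Big(\frac{A^2}2+H^+H^-\Big).
\eeq
Thus $h$ is a mass eigenstate with no component in $\Phi_2$. All its gauge and Yukawa couplings are $c_\theta$ times the SM values. The vectors $t_ae_h$ point along the Goldstone directions, so every $\kappa^{Zh}$ and $\kappa^{Wh}$ in Eq.~\eqref{eq:kappa} vanishes. These statements are exact at tree level. They rest on the form of Eq.~\eqref{eq:V}, which is not enforced by a symmetry.

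The heavy CP-even states are $(\chi\pm\varphi_2)/\sqrt2$, with squared masses $M^2(1\pm\eta)$. Each couples both to $u\bar u$ and to $VV$. Their contributions $\pm ys_\theta/2$ cancel in the sum rule, but their rates add once the two peaks are separated.

To compute the signal, we take $s_\theta^2\ll1$ and $\eta M<m_W$, so that two-body cascade decays are closed. Three-body decays and terms of relative order $m_{h,t}^2/M^2$ are neglected. The second square in Eq.~\eqref{eq:V} contains
\beq
\frac{M^2s_\theta}{2v}\,(\chi+\eta\varphi_2)\left[c_\theta^2h^2+(G^0)^2+2G^+G^-\right].
\eeq
The three bosonic channels therefore have proportional width matrices, with $WW:ZZ:hh=2:1:1$. In the basis $(\varphi_2,\chi)$ and at leading order in $\eta$,
\beq
H=\frac{\eta M}2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\hG=\begin{pmatrix}\Gamma_1&0\\0&\Gamma_2\end{pmatrix},\qquad
\Gamma_1=\gamma_uy^2,\quad \Gamma_2=4\gamma_Vs_\theta^2 .
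\eeq
The off-diagonal propagator satisfies
\beq
|G_{21}|^2=\frac{\eta^2M^2/4}{(x^2-\nu)^2+\mu^2x^2},\qquad
\mu=\frac{\Gamma_1+\Gamma_2}2,\qquad
\nu=\frac{\eta^2M^2+\Gamma_1\Gamma_2}4 .
\eeq
Using $\int dx\,[(x^2-\nu)^2+\mu^2x^2]^{-1}=\pi/(\mu\nu)$ in Eq.~\eqref{eq:J}, we obtain
\beq
\sigma_{VV}=\frac34\,\frac{\sigma_0}{\gamma_u}\,
\frac{\Gamma_1\Gamma_2}{\Gamma_1+\Gamma_2}\,
\frac{\eta^2M^2}{\eta^2M^2+\Gamma_1\Gamma_2},\qquad
\sigma_{hh}=\frac13\sigma_{VV}.
\label{eq:model}
\eeq
As the splitting $\eta M$ grows from zero, the combined $VV+hh$ rate runs from the lower end of Eq.~\eqref{eq:main}, which is zero here, towards the upper end for the CP-even block.

For a comparison with Ref.~\cite{OTT}, we choose
\beq
M=2~{\rm TeV},\qquad y=0.14,\qquad s_\theta=0.045,\qquad \eta=0.02 .
\eeq
The splitting is 40 GeV, $\Gamma_1=4.7$ GeV and $\Gamma_2=10.7$ GeV. At 8 TeV, the resonant cross sections are
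\beq
\sigma_{VV}\simeq10~{\rm fb},\qquad \sigma_{hh}\simeq3.4~{\rm fb},\qquad \sigma_{Zh}=\sigma_{Wh}=0 .
\eeq
The combined bosonic rate is 97\% of its upper bound. The signal strengths of $h$ are $c_\theta^2=0.998$. The largest quartic coupling is $(m_h^2c_\theta^2+M^2s_\theta^2)/2v^2\simeq0.2$, and the largest cubic coefficient in Eq.~\eqref{eq:V} is about $0.4M$.

The CP-even states contribute $\sigma_0y^2-\sigma_{VV}-\sigma_{hh}\simeq7$ fb to dijets. The states $A$ and $H^\pm$ add $(1+r)\sigma_0y^2\simeq20(1+r)$ fb, where $r$ is the ratio of the charged to the neutral parton luminosity. The total is below the 100 fb limit used in Ref.~\cite{OTT} for any $r<3.5$.

The ceiling of about 5 fb found in the 2HDM is thus removed without new light particles, and without an observable change in the signals of $h$. This benchmark is a comparison with the same inputs as Ref.~\cite{OTT}, and we do not claim that it survives the 13 TeV searches. The signal can be scaled down by reducing $y$ and $s_\theta$, while the $Vh$ couplings remain zero.

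\section{Summary}
\label{sec:summary}

We have determined the range of diboson signals produced in quark annihilation by a general extended Higgs sector. For any number of narrow scalars, the rate lies in the interval \eqref{eq:main}, and the sum rules admit every value in it. The derivation applies equally to the down quark.

The correlation with the Yukawa coupling of $h$ holds in general in one direction only. An enhanced coupling forces a minimum signal in each of $WW$, $ZZ$, $Zh$ and $Wh$. The minimum is the single-resonance rate with the width replaced by the sum of all the widths. Eq.~\eqref{eq:window} extends this statement to finite widths and arbitrary heavy spectra. A diboson signal, on the other hand, requires neither an enhanced Yukawa coupling nor a $Vh$ resonance, as the model \eqref{eq:V} shows. In models of doublets and singlets it does require the small shift of the $hVV$ coupling given in Eq.~\eqref{eq:gaugebound}.

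Our results are at leading order, and they assume that the deviation of $y_h$ comes from scalar mixing. A numerical limit on $\kappa_u$ also needs an assumption on the masses and on $\Gamma_\Sigma$, and the optimality of the bound shows that the dependence on $\Gamma_\Sigma$ cannot be removed using the sum rules alone. We have not recast the Run-2 searches. For given masses and summed width, Eqs.~\eqref{eq:limit} and \eqref{eq:window} turn their results into limits on the light-quark couplings of $h$ that hold for any scalar field content.

\end{document}
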